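# Cascades in the working memory: the exact decay exponent for unreliable synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lifetime of delayed activity in a recurrent spiking network with slow, unreliable synapses is determined to leading exponential order. The cheapest fluctuation that erases the memory is shown to be a cascade. Synaptic failures silence neurons one after another and keep them silent, so that each lowers the price of the next. Matching upper and lower bounds are proved for saturating neurons at any network size, release probability and distance to threshold. They are also proved for graded neurons, including integrate-and-fire neurons, close to threshold. For large networks of saturating neurons near threshold the exponent is found in closed form. The simultaneous silencing proposed earlier is optimal only when one neuron suffices.

## I. INTRODUCTION

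During the delay of a memory task, prefrontal neurons keep firing after the cue is gone, and on error trials this firing can stop early (Funahashi *et al.*, 1989). The usual explanation of the firing is recurrent excitation, which creates a stable state of high activity (Amit and Brunel, 1997). Slow NMDA currents help to stabilize this state (Wang, 1999). In a finite network it is only metastable, and its lifetime limits how long an item can be held.

Koulakov (1999, 2001) studied this lifetime when the only noise is the failure of synapses to release transmitter. For $N$ neurons firing at frequency $f$, release probability $\kappa$, and excitatory postsynaptic current (EPSC) of duration $\tau\gg1/f$, he obtained

$$\ln(\bar t/\tau)\approx\kappa f\tau N^2\epsilon^3,\qquad \epsilon=\Delta I/I. \tag{1}$$

Here $I$ is the feedback current and $\Delta I$ is the distance to the firing threshold. His key observation was that the network decays by silencing a small group of $N\epsilon$ neurons, rather than by lowering all currents together. Equation (1) is a Gaussian estimate of the probability that such a group is below threshold at one instant. It does not follow the fluctuation in time.

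Later work has mostly treated noise in the spike trains, which gives lifetimes exponential in $N$. Such lifetimes have been estimated by diffusion and WKB methods (Miller and Wang, 2006; Soula and Chow, 2007; Bressloff and Newby, 2013), and Miller (2013) included stochastic release. For randomly firing neurons, Löcherbach and Monmarché (2022) proved a lower bound exponential in $N$ and an exponential law for exit times. For interacting diffusions with vanishing individual noise, the large deviation rate has been expressed as a control problem (Orrieri, 2018; Budhiraja and Conroy, 2019). Sequential escapes are known in diffusively coupled bistable units (Berglund *et al.*, 2007; Ashwin *et al.*, 2017). We know of no proof of the $N^2$ law for synaptic failures, and no determination of its coefficient.

In this paper we give both. In the two regimes defined in Section II we prove that

$$\ln(\bar t/\tau)\sim c\,\frac{\kappa}{1-\kappa}\,f\tau N^2\epsilon^3, \tag{2}$$

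where $c$ is the minimum cost of a cascade. For saturating neurons with $\epsilon\ll1$ and $N\epsilon\gg1$,

$$c=c_0=\frac37+\frac{4\arctan\sqrt7}{7\sqrt7}\approx0.690. \tag{3}$$

For graded neurons $c$ can be arbitrarily small. The results apply to the spiking network itself, with no diffusion approximation and no assumption about synchrony.

The probabilistic tools are the standard exponential bounds and changes of measure (Dembo and Zeitouni, 1998). The new step is a compression of time, which turns any route to decay into a cascade that costs no more. Section III states the result and evaluates it. The proof is in the Appendices.

## II. THE NETWORK AND ITS MEAN-FIELD DESCRIPTION

We use Koulakov's all-to-all network. Every spike produces an EPSC $j_0e^{-t/\tau}$ in each of the $N$ neurons, independently, with probability $\kappa\in(0,1)$. The current $I_i$ of neuron $i$ is the sum of its EPSCs and a constant $I^{\rm ext}$.

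Under a constant current a neuron fires at frequency $T(I_i)$. This function is nondecreasing and vanishes for $I_i\le I^*$. The neurons are deterministic, and we need only one property of their spike generation.

**(P)** If the current stays in $[I',I'']$ during a time $s$, the number of spikes lies between $sT(I')-1$ and $sT(I'')+1$.

The high frequency state satisfies $I=N\kappa j_0f\tau$ and $f=T(I^{\rm ext}+I)$. We put $\Delta I=I^{\rm ext}+I-I^*$ and assume that the *margin* $\epsilon=\Delta I/I$ lies in $(0,1)$. From now on time is measured in units of $\tau$. We write

$$n=N\epsilon,\qquad K=\frac{\kappa}{1-\kappa}f\tau N\epsilon^2,\qquad S=nK .$$

Define the current deficit $y_i$ and the loss of firing rate $F_\epsilon$ by

$$y_i=\frac{I^{\rm ext}+I-I_i}{\Delta I},\qquad T(I_i)=f\,[1-\epsilon F_\epsilon(y_i)].$$

The memory state is $y=0$ and the threshold is $y=1$. For $y\ge1$ we have $F_\epsilon=1/\epsilon$. In the mean-field approximation all deficits equal a common value $h$, and $\dot h=-h+F_\epsilon(h)$.

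We consider sequences of networks of two kinds.

**Case I: saturating neurons, any margin.** The margin $\epsilon$ is fixed, and $T=f$ above threshold. This is the approximation behind Eq. (1). We set $\epsilon_0=\epsilon$, $F=0$ and $h_s=1$.

**Case II: graded neurons, small margin.** Here $\epsilon\to0$ and we set $\epsilon_0=0$. We make three assumptions.

- On $[0,1)$, $F_\epsilon$ converges to a $C^1$ function $F$ with $\nu=F'(0)<1$.
- For some $h_s\le1$, $F(h)<h$ on $(0,h_s)$ and $F(h)>h$ on $(h_s,1)$.
- Activity cannot run away upward: uniformly for $-2/(\kappa\epsilon)\le y\le0$, we have $\epsilon F_\epsilon(y)\to0$ and $F_\epsilon(y)\ge\nu_0y-o(1)$, with a fixed $\nu_0\in[0,1)$.

In both cases $a(h)=h-F(h)$ is the restoring force, and $h_s$ is the edge of the basin of attraction. Case II includes $F=0$. Appendix A shows that it also includes the leaky integrator and the Stevens–Zador neuron used by Koulakov, with

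$$F(h)=-\nu\ln(1-h). \tag{4}$$

The network starts from $y_i=0$ with arbitrary firing phases. The decay time $t_{\rm dec}$ is the moment after which no current exceeds threshold, and $\bar t$ is its mean.

## III. DECAY TIME OF THE DELAYED ACTIVITY

Let $b$ equal 1 with probability $\kappa$ and 0 otherwise. The release statistics enter through

$$\Lambda_\epsilon(p)=\frac{1-\kappa}{\kappa\epsilon^2}\,\ln\Big\langle\exp\frac{\epsilon p(\kappa-b)}{1-\kappa}\Big\rangle .$$

Its limit $\Lambda$ is $\Lambda_\epsilon$ in Case I and $p^2/2$ in Case II. The function $\psi(p)=p-\epsilon_0\Lambda(p)$ is increasing, because $\Lambda_\epsilon'<1/\epsilon$.

A *cascade* is a nondecreasing step function $M(t)$, zero for $t<0$, with $\epsilon_0M\le1$. It prescribes that $nM(t)$ neurons are silent at time $t$. If $n$ is fixed, its values are multiples of $1/n$. If $n\to\infty$, they are not restricted to a lattice. The cascade produces a loss of rate $\ell$ and a common deficit $h$, given by

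$$\dot h=-h+\ell,\qquad \ell=F(h)+M,\qquad h=0\ \text{ for } t\le0. \tag{5}$$

The price of bringing one more neuron to threshold at time $t$ is

$$\begin{aligned}\rho(t)&=\max_{q\ge0}\Big\{q[1-h(t)]-\int_{-\infty}^t[1-\epsilon_0\ell(s)]\,\Lambda(qe^{s-t})\,ds\Big\}\\&=\max_{q\ge0}\Big\{q-\int_{-\infty}^t\big[\Lambda(qe^{s-t})+\ell(s)\,\psi(qe^{s-t})\big]ds\Big\}.\end{aligned} \tag{6}$$

The price of holding it there for unit time is

$$\chi(\ell)=\max_{p\ge0}\{p(1-\ell)-(1-\epsilon_0\ell)\Lambda(p)\}=\max_{p\ge0}\{p-\Lambda(p)-\ell\psi(p)\}. \tag{7}$$

Let $q_0$ be the positive root of $\Lambda(q)=q$. The derivative of $\int_{-\infty}^0\Lambda(qe^s)ds$ with respect to $q$ is $\Lambda(q)/q$. Hence the maximizer in (6) equals $q_0$ at $t=0$ and never exceeds $q_0$. In particular $\rho\le q_0(1-h)$ for $h\le1$. The maximizer $p_\ell$ in (7) is smaller than $q_0$, is nonincreasing in $\ell$, and vanishes for $\ell\ge1$.

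For $h_1<h_s$, consider the cascades in which $h$ reaches $h_1$, and let $t_f$ be the first time it does. Define

$$c(h_1)=\inf_M\Big\{\int_{[0,t_f]}\rho\,dM+\int_0^{t_f}M\chi(\ell)\,dt\Big\},\qquad c=\lim_{h_1\uparrow h_s}c(h_1). \tag{8}$$

**Theorem.** *In Case I or II, let $\kappa$ be fixed and let $n$ be fixed or tend to infinity. Suppose that*

$$f\tau\epsilon\to\infty,\qquad K/\ln(2/\epsilon)\to\infty. \tag{9}$$

*Then $S^{-1}\ln\bar t\to c$, and $S^{-1}\ln t_{\rm dec}\to c$ in probability.*

This is Eq. (2). The first condition in (9) makes the ripple of the current small compared with $\Delta I$, even if all neurons fire together. The second makes the number of ways to choose the silent group irrelevant. In Case I both reduce to $f\tau\to\infty$.

A small example shows the mechanism. Take Case II with $F=0$ and $n=2$, so that two neurons must be silenced. In Case II,

$$\rho=(1-h)^2,\qquad\chi=\tfrac12(1-\ell)_+^2, \tag{10}$$

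where $x_+=\max(x,0)$. Silence one neuron at time 0 and the other at time $s$. By then the missing spikes have produced the deficit $h=(1-e^{-s})/2$, so the cost is

$$\tfrac12+\tfrac1{16}s+\tfrac18(1+e^{-s})^2 .$$

Simultaneous silencing costs 1. The minimum, about $0.781$, is reached at the delay $s=\ln(2+2\sqrt2)\approx1.57$.

### A. Saturating neurons at any margin

Let $F=0$. Once $M\ge1$, holding is free and $h$ rises to every level below 1. Any cascade that reaches $h_1$ can be completed to $M\ge1$ at an extra cost $O(1-h_1)$. For fixed $N$, Eq. (8) is therefore a minimization over the $\lceil n\rceil-1$ delays between successive neurons.

The result is positive. If $M$ reaches $1/2$ while $h\le1/4$, these neurons are recruited at prices bounded away from zero. Otherwise the holding cost is at least $\chi(1/2)/4$.

If $n\le1$, one neuron suffices and $c=\rho(0)/n$. If $n>1$, simultaneous silencing is never optimal. To see this, recruit a weight $0<M_1<1$ at time 0 and the remaining weight $w\ge1-M_1$ at time $s$. By (6), the derivative of the cost at $s=0$ is

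$$M_1\,[\chi(M_1)-w\,\psi(q_0)].$$

The function $\chi$ is convex and $\chi(1)=0$, so $\chi(M_1)\le w\chi(0)$. Also $\chi(0)=p_0-\Lambda(p_0)<\psi(p_0)<\psi(q_0)$. The derivative is thus negative for every $\epsilon$ and $\kappa$.

### B. Closed form at small margin

In Case II, $h$ increases strictly along a cascade, with speed $v=M-a(h)$. We may therefore regard $M$ as a function of $h$. Substituting (10) into (8) and integrating by parts gives the cost

$$(1-h_1)^2M(h_1)+\int_0^{h_1}\mathcal C\,dh,\qquad \mathcal C=2(1-h)M+\frac{M\,[1-F(h)-M]_+^2}{2\,[M-h+F(h)]}. \tag{11}$$

Let $F=0$. Then $\partial_h\partial_M\mathcal C<0$, so the value of $M>h$ that minimizes $\mathcal C$ is nondecreasing in $h$. The monotonicity constraint is inactive, and

$$c=\int_0^1\min_{M>h}\mathcal C(h,M)\,dh, \tag{12}$$

where $M$ runs over multiples of $1/n$ if $n$ is fixed.

Now let $n\to\infty$. For $M\le1$ we have $\mathcal C=(h+v)(1-h+v)^2/(2v)$, and for $M\ge1$ the function $\mathcal C$ increases. The minimum occurs at $2v^2+hv=h(1-h)$, that is, at

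$$M(h)=\tfrac14\Big[3h+\sqrt{h(8-7h)}\Big]. \tag{13}$$

This is the optimal fluctuation. Step functions that approximate it from above approach its cost, because the last term of $\mathcal C$ decreases with $M$.

To evaluate (12), put $v=hx$. Then $h=1/Q$ with $Q=1+x+2x^2$, and $\mathcal C=2x(1+x)^3h^2$. Two integrations by parts give

$$c_0=\frac23\int_0^\infty\frac{(1+x)^2Q'}{Q^3}\,dx=\frac13+\frac23\int_0^\infty\frac{1+x}{Q^2}\,dx=\frac12+\frac12\int_0^\infty\frac{dx}{Q^2}.$$

The last integral equals $-\frac17+\frac{8}{7\sqrt7}\arctan\sqrt7$, which yields Eq. (3).

### C. Graded firing rates

A graded response helps the cascade, because the neurons that are still active slow down. Indeed $\mathcal C$ decreases with $F$, so $c$ is at most its value for $F=0$. For $n\to\infty$, put

$$c_-=\tfrac16[1-(1-h_s)^3],\qquad a_*=\sup_{0<h<h_s}a(h).$$

Then

$$c_-\le c\le\min\big\{c_0,\ (\sqrt{c_-}+\sqrt{a_*})^2\big\}. \tag{14}$$

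For the lower bound, $M\ge v$ gives $\mathcal C\ge2(1-h)v+\frac12(1-h-v)_+^2\ge\frac12(1-h)^2$. For the upper bound, a constant $M>a_*$ costs at most $M+c_-M/(M-a_*)$, and we take $M=a_*+\sqrt{a_*c_-}$.

The bounds meet as the memory state loses local stability. For a linear response $F=\nu h$ they give $c\to1/6$ as $\nu\to1$. For the integrate-and-fire response (4) we have $h_s\sim2(1-\nu)$ and $a_*\sim(1-\nu)^2/2$. Hence

$$c\sim1-\nu\sim h_s/2\qquad(\nu\to1),$$

where the limit $\epsilon\to0$ is taken first. The exponent is then linear in the distance $h_s$ to the edge of the basin. Inserting that distance into Eq. (1) would predict a cubic dependence.

## IV. DISCUSSION

The theorem establishes the main qualitative content of Eq. (1): the logarithm of the lifetime is proportional to the EPSC duration and, in large networks, to $N^2$. It changes the mechanism and the coefficient. The silent group is assembled over a time of order $\tau$, and the rest of the network responds while this happens.

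Equation (1) corresponds to setting $c=1-\kappa$. For saturating neurons with $\epsilon\ll1\ll n$, the true exponent is $0.690/(1-\kappa)$ times that of Eq. (1). The factor $1/(1-\kappa)$ arises because regular spike trains with random release have binomial variance, whereas Eq. (1) uses the Poisson variance. The factor $0.690$ is the gain from the cascade. The two nearly cancel at $\kappa=0.3$, the value used in Koulakov's simulations. At $\kappa=0.9$ the true exponent is about seven times larger. With strong linear feedback and small $\kappa$ it approaches one sixth of Eq. (1).

The result has limits. It gives the exponent and a fluctuation that attains it, but not the prefactor or the distribution of $t_{\rm dec}/\bar t$. It requires slow synapses, so its use at physiological values of $f\tau$, which are of order one, is an extrapolation. It does not cover graded neurons at a fixed margin, where failures at the synapses of the active neurons also contribute to the optimal fluctuation.

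## APPENDIX A: INTEGRATE-AND-FIRE NEURONS

We use physical time in this Appendix. Let $\varphi$ be the voltage relative to reset, and $s$ the time since the last spike. The Stevens–Zador neuron, as specified by Koulakov (1999), obeys

$$\dot\varphi=-\varphi/\tau_m(s)+j,\qquad\tau_m(s)=\tau_0(1-e^{-\alpha s/\tau_0}),\qquad j=I_i-\Delta E/\tau_0,$$

with $0<\alpha<1$. It fires at $\varphi=\Theta$, so $I^*=(\Theta+\Delta E)/\tau_0$. In the regime below all currents are close to $I^*$. Hence $j>0$ and $\varphi\ge0$.

The voltage is monotone in the input. If $I'\le I_i\le I''$, interspike intervals therefore lie between $1/T(I'')$ and $1/T(I')$. Since $\tau_m$ increases and $\varphi\ge0$, the first spike from any state comes no later than it would from reset. This proves (P).

For constant $j$ the voltage increases, since $\varphi<j\tau_m$. Write $\varphi=j\tau_0(1-Ae^{-\alpha s/\tau_0})$. Then

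$$\tau_0\dot A=\alpha A+\frac{1-A}{1-e^{-\alpha s/\tau_0}},$$

so $A\to1/(1-\alpha)$. The spike occurs when $Ae^{-\alpha s/\tau_0}=(I_i-I^*)/j$. As $I_i\downarrow I^*$,

$$\frac1{T(I_i)}=\frac{\tau_0}{\alpha}\Big[\ln\frac{I_c}{I_i-I^*}+o(1)\Big],\qquad I_c=\frac{\Theta}{(1-\alpha)\tau_0}.$$

The leaky integrator, with constant $\tau_m$, satisfies (P) and the same logarithmic law with different constants.

Choose $j_0$ and $I^{\rm ext}$ so that $\Delta I=I_ce^{-1/(\nu\epsilon)}$ and $I=\Delta I/\epsilon$, with $0<\nu<1$. For these neurons a small margin thus places the operating point very close to threshold. Since $I_i-I^*=\Delta I(1-y)$,

$$F_\epsilon(y)=\frac{-\nu\ln(1-y)+o(1)}{1-\epsilon\nu\ln(1-y)+o(1)}$$

uniformly for $-2/(\kappa\epsilon)\le y<1$. This gives Eq. (4). The condition against runaway follows from $\ln(1-y)\le\min\{-y,\ \ln(1+2/\kappa\epsilon)\}$ for $y\le0$.

## APPENDIX B: OPTIMALITY OF CASCADES

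In a general fluctuation a neuron may cross threshold many times or go far below it, and different neurons may take turns. The following deterministic lemma shows that none of this helps.

**Lemma.** *Let $m\ge0$ be a step function, and let $\dot{\bar h}=-\bar h+\bar\ell$ with $\bar\ell=F(\bar h)+m$. Suppose that $m=\bar h=0$ for $t<0$, and that $\bar h$ first reaches $h_1<h_s$ at time $t_1$. Let $Z_i$ be at most $N$ Lipschitz functions on $[0,t_1]$, and put $Y_i=\bar h+Z_i$. Suppose that at almost every $t$ at least $nm(t)$ of the $Y_i$ are $\ge1$.*

*Then there are functions $0\le p_i\le q_0$ on $(-\infty,t_1]$ such that*

$$\sum_i\Big\{p_i(0)Z_i(0)+\int_0^{t_1}p_i\,(\dot Z_i+Z_i)\,dt-\int_{-\infty}^{t_1}(1-\epsilon_0\bar\ell)\,\Lambda(p_i)\,dt\Big\}\ge n\,c(h_1). \tag{B1}$$

*They satisfy $p_i(t)=p_i(0)e^t$ for $t<0$, and $\int p_i\,dt\le q_0\big(1+|\{t:Y_i\ge1\}|\big)$.*

*Proof.* We build a cascade and compare its two costs with the left side of (B1).

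*Compression of time.* Let $\sigma_i$ be the first time at which $Y_i\ge1$. Put $\hat M(t)=\#\{i:\sigma_i\le t\}/n$, so that $\hat M\ge m$. Define the clock

$$\vartheta(t)=\int_0^t\frac{m}{\hat M}\,ds,\qquad 0\le\dot\vartheta\le1,$$

with $0/0=0$. Let $M$ be the cascade that recruits neuron $i$ at time $\vartheta(\sigma_i)$, and let $h,\ell$ solve (5). Wherever $\vartheta$ increases we have $M(\vartheta)=\hat M$, so

$$M(\vartheta)\,d\vartheta=m\,dt. \tag{B2}$$

The cascade thus removes the same number of spikes by silencing, in less time.

As long as $h(\vartheta)\le h_1$, the force $a$ is nonnegative, and

$$\frac d{dt}h(\vartheta)=m-\dot\vartheta\,a(h(\vartheta))\ge m-a(h(\vartheta)).$$

By comparison, $h(\vartheta(t))\ge\bar h(t)$, and hence $\ell(\vartheta(t))\ge\bar\ell(t)$. In particular $h(\vartheta)$ first reaches $h_1$ at some $t'\le t_1$. Drop the neurons with $\sigma_i>t'$, giving them $p_i=0$, and set all $p_i=0$ after $t'$.

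*Recruitment.* For $t\le\sigma_i$ take $p_i=q_ie^{t-\sigma_i}$, where $q_i$ is the maximizer in $\rho(\vartheta(\sigma_i))$. Put $\zeta_i=(Y_i-1)_+$. These times contribute to (B1)

$$q_i\zeta_i(\sigma_i)+\Big[q_i\big(1-\bar h(\sigma_i)\big)-\int_{-\infty}^{\sigma_i}(1-\epsilon_0\bar\ell)\,\Lambda(q_ie^{t-\sigma_i})\,dt\Big].$$

The bracket is at least $\rho(\vartheta(\sigma_i))$. In Case II this follows from $\bar h\le h(\vartheta)$. In Case I we use the second form of (6). Since $\dot\vartheta\le1$ and $\psi$ increases, (B2) gives

$$\int_0^{\sigma_i}m\,\psi(q_ie^{t-\sigma_i})\,dt\le\int_0^{\vartheta(\sigma_i)}M(s)\,\psi(q_ie^{s-\vartheta(\sigma_i)})\,ds,$$

which is the required inequality.

*Holding.* For $\sigma_i<t\le t'$ take $p_i=\pi(t)\mathbf 1\{Y_i\ge1\}$, where $\pi(t)$ is the maximizer in $\chi(\ell(\vartheta(t)))$. The function $\pi$ is nonincreasing, because $\ell$ is nondecreasing along a cascade.

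Almost everywhere on $\{Y_i\ge1\}$ we have $\dot Z_i+Z_i=\dot\zeta_i+\zeta_i+1-\bar\ell$. Elsewhere $\zeta_i=\dot\zeta_i=0$. The contribution to (B1) is therefore

$$\int_{\sigma_i}^{t'}\pi\,(\dot\zeta_i+\zeta_i)\,dt+\int_{\sigma_i}^{t'}\mathbf 1\{Y_i\ge1\}\,\big[\pi-\Lambda(\pi)-\bar\ell\,\psi(\pi)\big]\,dt.$$

Integration by parts shows that the first term is at least $-q_0\zeta_i(\sigma_i)$. This vanishes if $\sigma_i>0$. If $\sigma_i=0$, then $q_i=q_0$, and it cancels the term $q_i\zeta_i(\sigma_i)$ above.

In the second term the bracket is at least $\chi(\ell(\vartheta))\ge0$. Summing over $i$ and using (B2) gives at least

$$n\int_0^{t'}m\,\chi(\ell(\vartheta))\,dt=n\int_0^{\vartheta(t')}M\chi(\ell)\,ds.$$

The left side of (B1) is thus at least $n$ times the cost of the cascade. ∎

## APPENDIX C: DERIVATION OF THE DECAY TIME

### 1. Exact equations and elementary bounds

Let $t_k$ be the time of the $k$th spike in the network, and $b_{ik}$ its release variable at neuron $i$. Define the measures

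$$R=\frac1{Nf\tau}\sum_k\delta_{t_k},\qquad L=\frac{dt-R}{\epsilon},\qquad U_i=\sum_k\frac{\kappa-b_{ik}}{\kappa\epsilon Nf\tau}\,\delta_{t_k}.$$

Then $y_i=h+z_i$ exactly, where

$$dh=-h\,dt+dL,\qquad dz_i=-z_i\,dt+dU_i,\qquad h(0)=z_i(0)=0.$$

By (P), for every interval $J$,

$$\frac{|J|}N\sum_iF_\epsilon(\inf_Jy_i)-\frac1{f\tau\epsilon}\le L(J)\le\frac{|J|}N\sum_iF_\epsilon(\sup_Jy_i)+\frac1{f\tau\epsilon}. \tag{C1}$$

Bounds valid on all intervals can be integrated against a nonnegative monotone weight, since its level sets are intervals. We use this without further comment.

While all $y_i\ge-2/(\kappa\epsilon)$, Eq. (C1) gives

$$R(J)\le(1+o(1))|J|+1/(f\tau). \tag{C2}$$

Even if every synapse releases, the feedback currents then stay below $(1+o(1))I/\kappa$. So the stated range is never left, and (C2) always holds. Consequently $|h|$ and $|z_i|$ are $O(1/\epsilon)$, and in a time $s$ each $z_i$ changes by $O\big((s+1/f\tau)/\epsilon\big)$.

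For bounded deterministic functions $P_i$ with bounded support, put

$$X[P]=\sum_i\Big\{\int P_i\,dU_i-\int\Lambda_\epsilon(P_i)\,dR\Big\}.$$

The releases of a spike are independent of each other and of everything that determines its time. By the definition of $\Lambda_\epsilon$, each spike multiplies $e^{KX}$ by a factor of conditional mean one. Hence

$$\Pr\{X[P]\ge x\}\le e^{-Kx}. \tag{C3}$$

Hoeffding's bound $\ln\langle e^{s(\kappa-b)}\rangle\le s^2/8$ gives $\Lambda_\epsilon(p)\le p^2/[8\kappa(1-\kappa)]$ for all real $p$.

### 2. Lower bound on the decay time

Fix $h_1<h_2<h_s$ and $0<c'<c(h_1)$, and put $\beta=(1-h_2)/2$. In this subsection we replace $F$ by the constant $F(h_2)$ above $h_2$.

A *window* is an interval $[t_0,t_0+W]$ with integer ends. We divide it into *cells* of length $\delta=\eta^3$, with $1/\delta$ an integer. We choose $W$ large, then $\eta$ small, and then go far along the sequence of networks. Constants $C$ do not depend on $W$ or $\eta$. A term $o(1)$ tends to zero when the network limit is followed by $\eta\to0$, at fixed $W$.

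**Step 1: three likely events.** In any window, the following hold except with probability $e^{-c'S+o(S)}$.

(i) For $x=\beta$ and $x=\eta$, at most $Cn/x^2$ pairs $(i,l)$, with $l$ an integer, have $\sup_{[l,l+1]}z_i\ge x$.

(ii) At most $Cn\eta$ neurons are *wild*, meaning that $z_i$ oscillates by more than $\eta$ on some closed cell.

(iii) $X[P]<nc'$ for every $P$ of the following form. At most $Cn/\beta^2$ of the $P_i$ are nonzero. Up to some cell boundary $t_*$, each $P_i$ is a multiple of $e^{s-t_*}$. On each later cell of the window, with right end $t_J$, it is a multiple of $e^{s-t_J}$. After the window it is zero. All coefficients are integer multiples of $\epsilon\eta$ in $[0,2q_0]$.

To prove (i) and (ii), refine the cells to a grid with mesh of order $\epsilon\delta$. Between neighboring grid points $z_i$ varies by less than $\eta/4$.

Suppose (i) fails. Then $k=\lceil Cn/x^2\rceil$ pairs $(i,l)$ each contain a grid time $t$ with $z_i(t)\ge x/2$. Let $P_i(s)=q\sum_te^{s-t}\mathbf 1\{s\le t\}$, summed over the times chosen for neuron $i$. This sum is at most 3. Hence (C2) and Hoeffding's bound give $X\ge k(qx/2-C_1q^2)$, with $C_1$ depending only on $\kappa$. The best $q$ gives $X\ge kx^2/(16C_1)$.

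The logarithm of the number of choices is $O(k\ln(2/\epsilon))$ at fixed $W$ and $\eta$, which is $o(kK)$ by (9). A union bound with (C3) proves (i), provided $C$ is large.

For (ii), use $P_i(s)=\pm q\,[e^{s-t'}\mathbf 1\{s\le t'\}-e^{s-t}\mathbf 1\{s\le t\}]$, where $t<t'$ are grid times in one cell. Each wild neuron contributes at least $q\eta/2-C_1q^2\delta$ to $X$. For the best $q$ this equals $1/(16C_1\eta)$. The same union bound applies, with $k=\lceil Cn\eta\rceil$.

In (iii), the logarithm of the number of choices is $O(n\ln(2/\epsilon))=o(S)$, so (C3) applies directly.

Let $t_2=\inf\{t:h>h_2\}$. Take the window whose last unit interval contains $t_2$, or the first window if $t_2\le W$. We show that (i)–(iii) cannot all hold there. Assume that they do.

**Step 2: an upper bound on $h$.** On a cell $J$, cut off at $t_2$ if necessary, call a neuron *counted* if it is not wild and $\sup_Jy_i>1-\eta$. Let $n\mu$ be the number of counted neurons. They have $\sup_Jz_i\ge\beta$, so (i) gives $\mu\le C$ and $\int\mu\,dt\le C$.

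We split the average on the right of (C1) into four parts.

- Counted neurons contribute at most $\mu$.
- Wild neurons contribute at most $C\eta$.
- Other neurons with $\sup_Jz_i\ge\eta$ contribute at most $C\epsilon F_\epsilon(1-\eta)/\eta^2$. This is zero in Case I and tends to zero in Case II.
- The rest have $y_i\le h+\eta$.

Thus, for every interval $J'\subset J$,

$$L(J')\le|J'|\,\big[\mu+F(\sup_Jh_+)+o(1)\big]+1/(f\tau\epsilon). \tag{C4}$$

In particular $h_+$ rises by at most $C\delta$ within a cell.

On each complete cell set $m=\min\{\mu,\,L(J)_+/\delta\}$. For $J'=J$, Eq. (C4) remains true with $m$ in place of $\mu$. At the left end $t$ of the cell we obtain

$$h(t+\delta)\le e^{-\delta}h(t)+\delta\,\big[m+F(h_+(t))+o(1)\big].$$

Let $\dot H=m-a(H)$ with $H(t_0)=h_+(t_0)$. The discrete Gronwall inequality gives $h\le H+o(1)$. At the last cell boundary before $t_2$, therefore, $H\ge h_2-o(1)$.

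We also have

$$R(J)\le\delta\,[1-\epsilon_0m+o(1)]. \tag{C5}$$

In Case II this is (C2). In Case I it follows from $L(J)\ge m\delta-1/(f\tau\epsilon)$.

**Step 3: the start of the fluctuation.** The assumptions on $F$ give $a(H)\ge H/C$. Also $\int a(H)\,dt\le h_2+\int m\,dt\le C$. Hence $\int H\,dt\le C$, and there is a cell boundary $t_*$ with $H(t_*)\le C/W+o(1)$. In the first window we take $t_*=0$.

Let $\bar h$ solve the same equation as $H$, with $\bar h(t_*)=0$. Since $F'(0)<1$, the difference $H-\bar h$ can grow only while $H\ge1/C$. This lasts a total time at most $C$, and the relative growth rate is bounded. It follows that

$$h\le\bar h+C/W+o(1).$$

For large $W$, $\bar h$ therefore reaches $h_1$ at a time $t_1$ that lies within the complete cells.

**Step 4: use of the Lemma.** Keep only the neurons that are counted on some cell. Interpolate each $z_i$ between cell boundaries by a function $\hat z_i$ for which $\dot{\hat z}_i+\hat z_i$ is constant on each cell $J$. This constant is

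$$(1-e^{-\delta})^{-1}\int_Je^{s-t_J}\,dU_i .$$

The interpolant is monotone on each cell, so $|\hat z_i-z_i|\le\eta$. A neuron counted on $J$ thus has $\bar h+\hat z_i\ge1-\xi$ throughout $J$, where $\xi=C/W+o(1)$.

Apply the Lemma to $Z_i=\hat z_i+\xi$, with time origin $t_*$, and extend $p_i$ by zero after $t_1$. The inequality $Y_i\ge1$ forces $\hat z_i\ge\beta$. By (i), $\sum_i\int p_i\,dt\le Cn$. Replacing $Z_i$ by $\hat z_i$ therefore lowers the left side of (B1) by at most $C\xi n$.

Let $P_i=p_i$ up to $t_*$. On each later cell, with $\bar p_i$ the average of $p_i$ over it, let

$$P_i(s)=\bar p_i\,\frac{\delta\,e^{s-t_J}}{1-e^{-\delta}}=\bar p_i\,(1+O(\delta)).$$

Then $\int P_i\,dU_i$ equals the first two terms of (B1), evaluated for $\hat z_i$. Note that $\epsilon_0\bar\ell=\epsilon_0m$ in both cases. By (C2), (C5) and Jensen's inequality,

$$\int\Lambda_\epsilon(P_i)\,dR\le\int(1-\epsilon_0\bar\ell)\,\Lambda(p_i)\,dt+o(1).$$

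Finally, round the coefficients down to multiples of $\epsilon\eta$. Since $|U_i|\le CR/\epsilon$, this lowers $X$ by at most $CW\eta n$. The resulting $P$ is of the form in (iii), and

$$X[P]\ge n\,[c(h_1)-C/W-o(1)]>nc'.$$

This contradicts (iii).

A union bound over windows now gives $\Pr\{t_2\le e^{c''S}\}\to0$ for every $c''<c'$. After $t_{\rm dec}$ each neuron fires at most once, so $h$ exceeds $h_2$ within a bounded time. Thus $t_{\rm dec}\ge t_2-C$. Letting $c''\uparrow c$ proves the lower bound in probability, and hence for the mean.

### 3. Upper bound on the decay time

We construct a fluctuation of cost close to $c$ that ends the activity, and show that the spiking network can follow it. Here $h$ and $\ell$ denote the deterministic functions in (5).

**Step 1: completing a cascade.** Fix a small $\gamma>0$, and replace $F$ by the constant $F(1-\gamma)$ above $1-\gamma$. Take a cascade that reaches $h_s-\gamma$ at a cost at most $c+\gamma$.

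If $h_s<1$, we are in Case II and must first cross the edge. Raise $M$ to $\sqrt\gamma$ if it is smaller. For fixed $n$ and small $\gamma$ this is unnecessary. Near $h_s$ we have $|a|=O(\gamma)$, so $\dot h\ge M/2$, and holding until $h=h_s+\gamma$ costs $O(\gamma)$. Then release all held neurons, setting $M=0$. Now $\dot h=-a(h)>0$, and $h$ reaches $1-\gamma$ at no cost.

In either case we arrive at $h=1-\gamma$. Recruit fresh neurons, if necessary, to make $M>1$. They are available because $\epsilon_0<1$, and they cost $O(\gamma)$ because $\rho\le q_0\gamma$. Holding is now free, and $h$ exceeds 1 in finite time. The total cost is at most $c+O(\sqrt\gamma)$.

**Step 2: release probabilities.** The plan uses finitely many groups $g$, with weights $w_g$ and recruitment times $s_g$. Let $q_g$ be the maximizer in $\rho(s_g)$. Put $v_g=\Lambda'(q_ge^{t-s_g})$ before recruitment, $v_g=\Lambda'(p_\ell)$ during holding, and $v_g=0$ afterwards. Define $Y_g$ by

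$$\dot Y_g=-Y_g+\ell+(1-\epsilon_0\ell)\,v_g,\qquad Y_g(-\infty)=0 . \tag{C6}$$

Stationarity in (6) gives $Y_g(s_g)=1$. Stationarity in (7) gives $\dot Y_g=-Y_g+\max(1,\ell)$ during holding, so $Y_g\ge1$ there. Let $\Lambda^*$ be the Legendre transform of $\Lambda$. Since $\Lambda^*(\Lambda'(p))=p\Lambda'(p)-\Lambda(p)$, the cost of the plan is

$$\mathcal A=\sum_gw_g\int(1-\epsilon_0\ell)\,\Lambda^*(v_g)\,dt .$$

Add a small positive constant to each $v_g$ for $t\ge-1$. Then cut $v_g$ off in the distant past, and approximate it by a step function. This changes $\mathcal A$ arbitrarily little and preserves $\epsilon_0v_g<1$. The plan now has finite duration. For some $\beta'>0$ it satisfies $Y_g\ge1+\beta'$ during holding, and $h\ge1+\beta'$ at its end.

Assign $\lfloor nw_g\rfloor$ neurons to group $g$. The other neurons have $v_i=0$ and $Y_i=h$. Let $\mathbb Q$ be the law under which a spike at time $t$ releases onto neuron $i$ with probability $\kappa[1-\epsilon v_i(t)]$. Under $\mathbb Q$,

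$$dy_i=-y_i\,dt+v_i\,dt+(1-\epsilon v_i)\,dL+d\mathcal M_i, \tag{C7}$$

where $\mathcal M_i$ is a martingale. From here on constants may depend on the plan.

In a unit time interval $\mathcal M_i$ has at most $2Nf\tau$ jumps, each at most $1/(\kappa\epsilon Nf\tau)$ in size. The maximal Azuma–Hoeffding inequality gives

$$\mathbb Q\Big\{\sup_{l\le t\le l+1}\Big|\int_l^te^{s-l}\,d\mathcal M_i\Big|>\eta\Big\}\le2e^{-K\eta^2/C}.$$

By (9), $K\gg n$ and $K\gg\ln(2/\epsilon)$, so $K\gg\ln N$. With probability tending to one, these integrals are therefore at most $\eta$ for all neurons over any time $O(\ln(2/\epsilon))$. We work on this event.

**Step 3: relaxation.** Start from any state that the network can reach, and wait with $v_i=0$ before beginning the plan. Let $B_l=\max_i(-y_i(l))_+$, and let $B'$ be the supremum of the same quantity over $[l,l+1]$. Equations (C1) and (C7) give

$$-y_i(l+s)\le e^{-s}B_l+(1-e^{-s})\,\nu_0B'+2\eta ,$$

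with $\nu_0=0$ in Case I. Hence $B'\le B_l+C\eta$, and

$$B_{l+1}\le[e^{-1}+(1-e^{-1})\nu_0]\,B_l+C\eta .$$

Initially $B_l=O(1/\epsilon)$. After a time $C\ln(2/\epsilon\eta)$, all $y_i\ge-C\eta$.

**Step 4: following the plan.** Let $E(t)$ be the largest value of $(Y_i-y_i)_+$ over all neurons and all times from the start of the plan to $t$. While $E<\beta'$, the held neurons are below threshold, and all others have $y_i\ge h-E$. Apply (C1) on cells of length at most $\eta$, aligned with the steps of the plan. Since $\epsilon MF\to0$, every subinterval $J$ of a cell, with right end $t$, satisfies

$$L(J)\ge\int_J\ell\,ds-C\,[E(t)+\eta]\,|J|-1/(f\tau\epsilon). \tag{C8}$$

Subtract (C7) from (C6) and use Gronwall's inequality. This gives $E\le C\eta$. The jumps of $y_i$ tend to zero, so for small $\eta$ the condition $E<\beta'$ is never violated.

At the end of the plan all $y_i\ge1+\beta'/2$. While the currents stay below threshold each neuron fires at most once more. These spikes lower $y_i$ by at most $1/(\kappa f\tau\epsilon)\to0$, so the activity has ended. The event $\mathcal E$ of decay during this attempt thus has $\mathbb Q(\mathcal E)\to1$, uniformly in the starting state.

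**Step 5: probability of the attempt.** The relative entropy of $\mathbb Q$ with respect to the true law is

$$\mathcal H=K\sum_i\Big\langle\int\Lambda_\epsilon^*(v_i)\,dR\Big\rangle_{\mathbb Q}\le S\,[\mathcal A+C\eta+o(1)].$$

Here we used (C8) on the likely event and (C2) elsewhere. The standard inequality $\mathbb Q(\mathcal E)\ln[1/\Pr(\mathcal E)]\le\mathcal H+\ln2$ then gives

$$\Pr(\mathcal E)\ge e^{-S[\mathcal A+C\eta+o(1)]} .$$

This bound holds from every reachable state, so attempts can be repeated. Each lasts a time $O(\ln(2/\epsilon))=e^{o(S)}$. Letting $\eta\to0$ and then $\gamma\to0$ gives $\limsup S^{-1}\ln\bar t\le c$. Markov's inequality gives the same bound for $t_{\rm dec}$ in probability, which completes the proof of the Theorem. ∎
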